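\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\err}{\mathtt{err}}
\newcommand{\Reg}{\mathtt{Reg}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title[Precise regret by a pathwise comparison]{Precise regret of the UCB algorithm:\\ A short proof by pathwise comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Khamaru and Zhang showed that the expected regret of the \texttt{UCB1} algorithm in a Gaussian $K$-armed bandit agrees with a deterministic formula, up to a relative error that is controlled uniformly in the horizon, the number of arms and the gaps. This paper gives a short, self-contained proof of their theorem at full strength.

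The key step is a two-sided inequality between the realized and the deterministic regret. It holds on every sample path and follows from Chebyshev's association inequality. Taking expectations then requires only a standard maximal inequality, a variance bound and a geometric series. The argument also covers sub-Gaussian rewards, controls the error in $L^1$, and yields the companion theorem on the pseudo-regret in a few more lines.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview and the motivating question}

In a $K$-armed bandit \cite{Rob52,LS20}, a player pulls one arm $A_t\in[K]$ in each of $T$ rounds and sees its mean $\mu_{A_t}$ corrupted by noise of scale $\sigma>0$. Write $\mu_\ast\equiv\max_a\mu_a$ for the best mean, $\Delta_a\equiv\mu_\ast-\mu_a$ for the gap of arm $a$, and $n_{a;t}$ for the number of its pulls in the first $t$ rounds. The expected regret is then $\sum_a\Delta_a\E n_{a;T}$.

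Classical results on Upper Confidence Bound (UCB) algorithms give asymptotics of the regret for a fixed instance, or upper bounds for a finite horizon \cite{LR85,Lai87,ACBF02}. Han, Khamaru and Zhang \cite[Theorem 3.2]{HKZ24} obtained a two-sided and non-asymptotic statement for \texttt{UCB1}:
\begin{align}\label{eq:intro}
\frac{\sum_a\Delta_a\E n_{a;T}}{\sum_a\Delta_a n^\ast_{a;T}}\approx1,
\end{align}
where $\{n^\ast_{a;T}\}$ is the allocation that would equalize all indices in the absence of noise. They used \eqref{eq:intro} to locate the range of validity of the Lai--Robbins formula, and to show that \texttt{UCB1} misses the minimax rate by a logarithmic factor.

Their proof first traps every $n_{a;T}$ between noiseless allocations at two nearby horizons. This suggests the following question.
\begin{enumerate}
\item[(Q)] Can the two regrets in \eqref{eq:intro} be compared directly, without first locating the individual numbers of pulls?
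\end{enumerate}
We show that they can, and that most of the technical work then disappears.

\subsection{Earlier work and the present proof}

Deterministic approximations of $n_{a;T}$ in probability were obtained by Kalvit and Zeevi \cite{KZ21}, mainly for two arms, and by Khamaru and Zhang \cite{KZ24}, where the $K$-armed fixed point equation appears. Later papers use such approximations to study fluctuations, allocation variability and bias when $K$ is bounded \cite{CL25,CL26,WCL26}. The only earlier proof of the uniform error bound in \eqref{eq:intro} that we know of is the one in \cite{HKZ24}. It has four components:
\begin{enumerate}
\item[(P1)] differential inequalities for the noiseless allocation as a function of time (Lemma 6.1 there);
\item[(P2)] a comparison with that allocation at perturbed horizons $T_\pm$, valid on suitable events (Lemma 6.2);
\item[(P3)] estimates for these events through the Gaussian Poincar\'e and concentration inequalities (Lemmas 6.3--6.5 and Corollary 6.6);
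\item[(P4)] a remainder analysis based on two boundary crossing estimates (Lemmas 7.1, 7.2 and A.1).
\end{enumerate}
Here (P1) and (P2) are replaced by a single inequality, Proposition \ref{prop:compare}, which involves only the horizon $T$ and has no exceptional event. As a result, a second moment bound can take the place of (P3), and (P4) shrinks to one paragraph.

Several ingredients are borrowed, although each is proved below. The noise envelope and the common random level in Lemma \ref{lem:level} come from the proof of \cite[Lemma 6.2]{HKZ24}; see also the last-pull argument in \cite{KZ24}. Defining the level as a running minimum echoes Weber's prevailing charge \cite{Web92}. The final split into small and large gaps follows \cite[Lemma 7.2]{HKZ24}, and the union bound for large gaps follows Ren and Zhang \cite{RZ24}. Chebyshev's association inequality also occurs in \cite[Lemma 6.1]{HKZ24}, where it bounds the derivative of the noiseless regret. The new step is to apply it directly between the realized and the noiseless allocations, with the random pull counts as one of the two sets of weights.

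\subsection{Organization}

Section \ref{sec:principle} explains the idea, and Section \ref{sec:results} states the theorems. Section \ref{sec:prelim} establishes the pathwise comparison, from which Section \ref{sec:proofs} deduces the theorems. The Appendix contains a standard maximal inequality.

\subsection{Notation}

We put $[n]\equiv\{1,\ldots,n\}$, $x\vee y\equiv\max\{x,y\}$ and $x_+\equiv x\vee0$. Sums over $a$ or $b$ run through $[K]$. For a random variable $Z$, $\|Z\|_{L^2}\equiv(\E Z^2)^{1/2}$. The relation $x\lesssim y$ means that $x\le Cy$ for a universal constant $C$.

\section{Principle of the approach to \eqref{eq:intro}}\label{sec:principle}

This section is informal and is not used in the proofs. Take $\sigma=1$ and $\mu_\ast=0$. After $n$ pulls, the index of arm $a$ is roughly $-\Delta_a+\gamma_T/\sqrt n$, where $\gamma_T$ is the exploration rate. The algorithm keeps all indices near a common level. If the final level is $\lambda$ without noise and $L$ with noise, then
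\begin{align*}
r_a\,n_{a;T}\approx n^\ast_{a;T},\qquad r_a=\Big(\frac{L+\Delta_a}{\lambda+\Delta_a}\Big)^2 .
\end{align*}

There is no need to show that $L$ is close to $\lambda$. Suppose that $L\le\lambda$, and think of multiplication by $r_a\le1$ as discarding a fraction $1-r_a$ of the pulls of arm $a$. Few pulls are discarded in total, because both allocations sum to $T$. Moreover, the discarded fraction is smallest for the arms with the largest gaps. So \emph{the share of regret discarded is at most the share of pulls discarded}, and the two regrets are close. When $L>\lambda$, the two allocations exchange roles.

\section{Precise regret}\label{sec:results}

\subsection{The \texttt{UCB1} algorithm}

Let $\hat\mu_{a;t}$ be the average reward received from arm $a$ in the first $t$ rounds. The \texttt{UCB1} algorithm with exploration rate $\gamma_T$ tries every arm once in rounds $1,\ldots,K$. Afterwards it selects
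\begin{align*}
A_t\in\operatorname*{arg\,max}_{a\in[K]}\Big\{\hat\mu_{a;t-1}+\frac{\sigma\gamma_T}{\sqrt{n_{a;t-1}}}\Big\},\qquad K<t\le T,
\end{align*}
with any rule for ties. With $\Theta\equiv(T,K,\Delta,\sigma,\gamma_T)$, its pseudo-regret and expected regret are
\begin{align*}
\hat R^{\mathsf p}(\Theta)\equiv\sum_a\Delta_an_{a;T},\qquad R(\Theta)\equiv\E\hat R^{\mathsf p}(\Theta).
\end{align*}

\subsection{The fixed point equation and the error terms}

\begin{definition}
Let $n_\ast>0$ solve
\begin{align}\label{eq:fpe}
\sum_a\Big(\frac1{\sqrt{n_\ast}}+\frac{\Delta_a}{\sigma\gamma_T}\Big)^{-2}=T.
\end{align}
Denote the $a$-th summand by $n^\ast_{a;T}$, and put $\Reg^\ast_T(\Theta)\equiv\sum_a\Delta_an^\ast_{a;T}$.
\end{definition}

The left side of \eqref{eq:fpe} is continuous and strictly increasing in $n_\ast$. It lies between $n_\ast$ and $Kn_\ast$, since some gap is zero. Hence there is exactly one solution, and $T/K\le n_\ast\le T$.

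The error terms are
\begin{gather*}
\err_0(\Theta)\equiv\frac{\sqrt{\log\log T}}{\gamma_T}+\frac KT+\frac{\|\Delta/\sigma\|_\infty^2}{\gamma_T^2},\\
\err(\Theta)\equiv\err_0(\Theta)+\frac{\sqrt{\log\gamma_T}}{\gamma_T},\qquad
\vartheta^\ast_T\equiv\frac{Te^{-\gamma_T^2/2}}{\gamma_T^2}.
\end{gather*}
The last two are those of \cite{HKZ24}. We take $T\ge K\vee3$ and $\gamma_T\ge1$, so that everything above is defined. We also exclude the case $\Delta=0$, in which all regrets vanish.

\subsection{The expected regret}

\begin{assumption}\label{as:noise}
The $i$-th pull of arm $a$ returns $\mu_a+\sigma\xi_{a;i}$. The variables $\{\xi_{a;i}\}_{a\in[K],i\in[T]}$ are independent and centered, and $\E e^{s\xi_{a;i}}\le e^{s^2/2}$ for all real $s$.
\end{assumption}

The model of \cite{HKZ24} is the case $\xi_{a;i}\sim\mathcal N(0,1)$. There the noises are indexed by rounds, which gives the same law of actions and rewards: under either indexing, each round uses a standard normal variable independent of the past.

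\begin{theorem}\label{thm:main}
For some universal $C>0$, Assumption \ref{as:noise} and $\err_0(\Theta)\le1/C$ imply
\begin{align*}
\bigg|\frac{R(\Theta)}{\Reg^\ast_T(\Theta)}-1\bigg|\le\E\bigg|\frac{\hat R^{\mathsf p}(\Theta)}{\Reg^\ast_T(\Theta)}-1\bigg|\le C\big(\err_0(\Theta)+\vartheta^\ast_T\big).
\end{align*}
\end{theorem}

\begin{remark}
Two comments on the statement:
\begin{enumerate}
\item Since $\err_0(\Theta)\le\err(\Theta)$, Theorem \ref{thm:main} contains \cite[Theorem 3.2]{HKZ24}. No further condition is placed on $K$ or on the gaps, and $\vartheta^\ast_T$ need not be small.
\item The proof gives the explicit bound $84\epsilon+32\vartheta^\ast_T$ whenever the quantity $\epsilon$ in Lemma \ref{lem:moment} is at most $1/4$.
\end{enumerate}
\end{remark}

\subsection{The pseudo-regret}

The same comparison gives \cite[Theorem 3.6]{HKZ24}, now for sub-Gaussian noise.

\begin{theorem}\label{thm:pseudo}
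For some universal $C>0$, Assumption \ref{as:noise} and $\err(\Theta)\le1/C$ imply
\begin{align*}
\Prob\bigg(\bigg|\frac{\hat R^{\mathsf p}(\Theta)}{\Reg^\ast_T(\Theta)}-1\bigg|\ge C\,\err(\Theta)\bigg)\le2\gamma_T^{-100}.
\end{align*}
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}.

\section{Proof preliminaries}\label{sec:prelim}

Subtracting $\mu_\ast$ from all rewards and dividing by $\sigma$ changes neither the actions nor the ratios under study. So let $\mu_\ast=0$ and $\sigma=1$. We use the following shorthand.
\begin{itemize}
\item Put $\gamma\equiv\gamma_T$, $\lambda\equiv\gamma/\sqrt{n_\ast}$, $n_a\equiv n_{a;T}$ and $m_a\equiv n^\ast_{a;T}$. Then
\begin{align*}
m_a=\frac{\gamma^2}{(\lambda+\Delta_a)^2}\le n_\ast,\qquad\sum_am_a=\sum_an_a=T.
\end{align*}
\item Put $\hat R\equiv\sum_a\Delta_an_a$, $R^\ast\equiv\sum_a\Delta_am_a$ and $\rho\equiv\hat R/R^\ast$.
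\item With $S_{a;n}\equiv\sum_{i\le n}\xi_{a;i}$, put
\begin{align*}
w_a\equiv\max_{n\in[T]}\frac{|S_{a;n}|}{\gamma\sqrt n},\qquad\delta_a\equiv2w_a+w_a^2+\frac1{m_a}.
\end{align*}
\item The $\delta_a$ are independent and positive. We need two averages of them, both with deterministic weights:
\begin{align*}
X\equiv\sum_a\frac{m_a}{T}\,\delta_a,\qquad Y\equiv\sum_a\frac{\Delta_am_a}{R^\ast}\,\delta_a.
\end{align*}
\end{itemize}

\subsection{A pathwise comparison inequality}

This subsection uses no probability. The index of arm $a$ after $n\in[T]$ pulls is $U_a(n)\equiv-\Delta_a+S_{a;n}/n+\gamma/\sqrt n$, and it satisfies
\begin{align}\label{eq:envelope}
\gamma(1-w_a)\le\sqrt n\,\big(U_a(n)+\Delta_a\big)\le\gamma(1+w_a).
\end{align}
Define
\begin{align*}
L\equiv\min_{K\le t\le T}\,\max_{b\in[K]}U_b(n_{b;t}),\qquad r_a\equiv\frac{(L+\Delta_a)_+^2}{(\lambda+\Delta_a)^2}.
\end{align*}
Thus $L$ is the lowest value ever taken by the largest index. It may be negative.

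\begin{lemma}\label{lem:level}
Every arm satisfies $|r_an_a-m_a|\le(1\vee r_a)\,\delta_am_a$.
\end{lemma}

\begin{proof}
At a time attaining the minimum in $L$, all indices are at most $L$. So $U_a(k)\le L$ for some $k\in[n_a]$. If $n_a\ge2$, then arm $a$ had the largest index just before its last pull, so $U_a(n_a-1)\ge L$. By \eqref{eq:envelope},
\begin{align*}
\gamma(1-w_a)_+\le\sqrt{n_a}\,(L+\Delta_a)_+,\qquad\sqrt{n_a-1}\,(L+\Delta_a)_+\le\gamma(1+w_a),
\end{align*}
where the second bound is trivial if $n_a=1$. Divide by $\lambda+\Delta_a$, square, and use $(1-w_a)_+^2\ge1-2w_a$ to get
\begin{align*}
-2w_am_a\le r_an_a-m_a\le(2w_a+w_a^2)m_a+r_a.
\end{align*}
The claim follows because $\delta_am_a=(2w_a+w_a^2)m_a+1$.
\end{proof}

\begin{proposition}\label{prop:compare}
On every sample path,
\begin{align*}
\rho\ge1-X-Y\qquad\text{and}\qquad(1-X)\rho\le1+Y.
\end{align*}
Consequently, with $B\equiv\{X>1/2\}$,
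\begin{align}\label{eq:pathwise}
|\rho-1|\le2(X+Y)+\rho\bm1_B.
\end{align}
\end{proposition}

\begin{proof}
Let $\nu_a\ge0$ sum to $T$, and let $f_a\in[0,1]$ be a non-decreasing function of $\Delta_a$. Then
\begin{align}\label{eq:cheb}
\Big(\frac1T\sum_af_a\nu_a\Big)\sum_a\Delta_a\nu_a\le\sum_a\Delta_af_a\nu_a\le\sum_a\Delta_a\nu_a.
\end{align}
The left inequality is Chebyshev's association inequality, obtained by expanding $\sum_{a,b}\nu_a\nu_b(f_a-f_b)(\Delta_a-\Delta_b)\ge0$.

\smallskip\noindent(\textbf{Case 1}: $L\le\lambda$). Here $r_a=\big(1-\frac{\lambda-L}{\lambda+\Delta_a}\big)_+^2$ lies in $[0,1]$ and is non-decreasing in $\Delta_a$. Lemma \ref{lem:level} reads $|r_an_a-m_a|\le\delta_am_a$, so
\begin{align*}
\sum_ar_an_a\ge(1-X)T,\qquad\Big|\sum_a\Delta_ar_an_a-R^\ast\Big|\le YR^\ast.
\end{align*}
By \eqref{eq:cheb} with $(\nu_a,f_a)=(n_a,r_a)$, we have $(1-X)\hat R\le\sum_a\Delta_ar_an_a\le\hat R$. Hence $(1-X)\rho\le1+Y$ and $\rho\ge1-Y$.

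\smallskip\noindent(\textbf{Case 2}: $L>\lambda$). Now $1/r_a=\big(1-\frac{L-\lambda}{L+\Delta_a}\big)^2$ lies in $[0,1]$ and is non-decreasing in $\Delta_a$. Lemma \ref{lem:level} reads $|m_a/r_a-n_a|\le\delta_am_a$, so
\begin{align*}
\sum_am_a/r_a\ge(1-X)T,\qquad\Big|\sum_a\Delta_am_a/r_a-\hat R\Big|\le YR^\ast.
\end{align*}
By \eqref{eq:cheb} with $(\nu_a,f_a)=(m_a,1/r_a)$, we have $(1-X)R^\ast\le\sum_a\Delta_am_a/r_a\le R^\ast$. Hence $1-X-Y\le\rho\le1+Y$.

\smallskip
As $X,\rho\ge0$, the two asserted inequalities hold in both cases. They say that $1-\rho\le X+Y$ and $(1-X)(\rho-1)\le X+Y$. Since $1-X\ge1/2$ outside $B$, \eqref{eq:pathwise} follows.
\end{proof}

\subsection{A moment estimate}

Let $\ell\equiv\log\big(2\log_2(2T)\big)$, so that $\ell+\sqrt2\lesssim\log\log T$ for $T\ge3$. Put $V_a\equiv(\gamma^2w_a^2/4-\ell)_+$. Lemma \ref{lem:max}-(2) gives $\Prob(V_a>u)\le e^{-u}$ for $u\ge0$. From the definitions and $n_\ast\ge T/K$,
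\begin{align}\label{eq:basic}
w_a^2\le\frac{4(\ell+V_a)}{\gamma^2},\qquad\frac1{m_a}=\Big(\frac1{\sqrt{n_\ast}}+\frac{\Delta_a}\gamma\Big)^2\le2\,\err_0(\Theta).
\end{align}

\begin{lemma}\label{lem:moment}
If $\err_0(\Theta)\le1$, then $\epsilon\equiv\max_a\|\delta_a\|_{L^2}\lesssim\err_0(\Theta)$.
\end{lemma}

\begin{proof}
Since $\E V_a^2\le2$, \eqref{eq:basic} gives
\begin{align*}
\|w_a\|_{L^2}^2\le\|w_a^2\|_{L^2}\le4(\ell+\sqrt2)/\gamma^2\lesssim\err_0(\Theta)^2.
\end{align*}
Now add the bounds for the three terms of $\delta_a$.
\end{proof}

\section{Proofs for Section \ref{sec:results}}\label{sec:proofs}

\subsection{Control in expectation: Proof of Theorem \ref{thm:main}}

The first inequality of the theorem is Jensen's. For the second, Lemma \ref{lem:moment} lets us choose $C$ so large that $\epsilon\le1/4$. We have $\E X\le\epsilon$ and $\E Y\le\epsilon$, so only the last term of \eqref{eq:pathwise} needs attention.

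On $B$ we have $X-\E X>1/4$. As the $\delta_a$ are independent,
\begin{align}\label{eq:PB}
\Prob(B)\le16\operatorname{Var}(X)\le16\epsilon^2\sum_a\frac{m_a^2}{T^2}\le4\epsilon\,\frac{n_\ast}T\le4\epsilon.
\end{align}
We claim that every arm satisfies
\begin{align}\label{eq:claim}
\E[n_a\bm1_B]\le(80\epsilon+32\vartheta^\ast_T)\,m_a.
\end{align}

\smallskip\noindent(\textbf{Case 1}: $\Delta_a\le\lambda$). Then $m_a\ge n_\ast/4$, so \eqref{eq:PB} gives
\begin{align*}
\E[n_a\bm1_B]\le T\,\Prob(B)\le4\epsilon n_\ast\le16\epsilon m_a.
\end{align*}

\noindent(\textbf{Case 2}: $\Delta_a>\lambda$). Then $m_a\ge\gamma^2/(4\Delta_a^2)$. Fix an arm $b$ with $\Delta_b=0$. If $L<-\Delta_a/2$, then $U_b(n)<-\Delta_a/2$ for some $n\in[T]$. By a union bound and Lemma \ref{lem:max}-(1),
\begin{align*}
T\,\Prob(L<-\Delta_a/2)&\le T\sum_{n\ge1}e^{-(\gamma+\sqrt n\Delta_a/2)^2/2}\le Te^{-\gamma^2/2}\sum_{n\ge1}e^{-n\Delta_a^2/8}\\
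&\le8Te^{-\gamma^2/2}/\Delta_a^2\le32\vartheta^\ast_Tm_a.
\end{align*}
If instead $L\ge-\Delta_a/2$, then $r_a\ge1/16$, and Lemma \ref{lem:level} gives $n_a\le16(1+\delta_a)m_a$. Therefore
\begin{align*}
\E[n_a\bm1_B]\le16\big(\Prob(B)+\E\delta_a\big)m_a+T\,\Prob(L<-\Delta_a/2)\le(80\epsilon+32\vartheta^\ast_T)\,m_a.
\end{align*}

This proves \eqref{eq:claim}. Multiplying it by $\Delta_a/R^\ast$ and summing over $a$ gives $\E[\rho\bm1_B]\le80\epsilon+32\vartheta^\ast_T$. By \eqref{eq:pathwise},
\begin{align*}
\E|\rho-1|\le84\epsilon+32\vartheta^\ast_T,
\end{align*}
and Lemma \ref{lem:moment} finishes the proof.\qed

\subsection{Control in probability: Proof of Theorem \ref{thm:pseudo}}

Write $X+Y=2\sum_a\pi_a\delta_a$, where $\pi$ is a deterministic probability vector. The tail bound on $V_a$ gives $\E e^{V_a/2}\le2$, so $\E\exp(\sum_a\pi_aV_a/2)\le2$ by convexity. By Markov's inequality, $\sum_a\pi_aV_a\le200\log\gamma$ with probability at least $1-2\gamma^{-100}$. On this event, \eqref{eq:basic} yields
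\begin{align*}
\Big(\sum_a\pi_aw_a\Big)^2\le\sum_a\pi_aw_a^2\le\frac{4(\ell+200\log\gamma)}{\gamma^2}\lesssim\err(\Theta)^2.
\end{align*}
When $\err(\Theta)\le1$, it follows that $X+Y\le C_1\err(\Theta)$ for a universal $C_1\ge1$. Take $C=3C_1$. Then $X\le1/3$ on the same event, and \eqref{eq:pathwise} gives $|\rho-1|\le2C_1\err(\Theta)<C\,\err(\Theta)$.\qed

\appendix

\section{A standard maximal inequality}

\begin{lemma}\label{lem:max}
Under Assumption \ref{as:noise}, fix an arm $a$ and write $S_n\equiv\sum_{i\le n}\xi_{a;i}$. For $x>0$, $N\in[T]$ and either choice of sign:
\begin{enumerate}
\item $\Prob\big(\max_{n\in[N]}\pm S_n>x\big)\le e^{-x^2/(2N)}$;
\item $\Prob\big(\max_{n\in[T]}|S_n|/\sqrt n>x\big)\le2\log_2(2T)\,e^{-x^2/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Doob's inequality states that $\Prob(\max_{n\le N}M_n\ge c)\le\E M_N/c$ for a non-negative submartingale $M$ and $c>0$. With $M_n=e^{\pm sS_n}$ and $c=e^{sx}$, it bounds the probability by $e^{Ns^2/2-sx}$. Take $s=x/N$.

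\smallskip\noindent(2). At most $\log_2(2T)$ blocks $[2^j,2^{j+1})$ cover $[T]$. If $|S_n|>x\sqrt n$ for some $n$ in the $j$-th block, then $|S_n|>x2^{j/2}$ for some $n\le\min\{2^{j+1},T\}$. By (1), this has probability at most $2e^{-x^2/4}$. Now sum over the blocks.
\end{proof}

\begin{thebibliography}{ACBF02}

\bibitem[ACBF02]{ACBF02}
P.~Auer, N.~Cesa-Bianchi, and P.~Fischer, \emph{Finite-time analysis of the multiarmed bandit problem}, Machine Learning \textbf{47} (2002), 235--256.

\bibitem[CL25]{CL25}
Y.~Chen and J.~Lu, \emph{A characterization of sample adaptivity in UCB data}, arXiv:2503.04855 (2025).

\bibitem[CL26]{CL26}
Y.~Chen and J.~Lu, \emph{Bandit allocational instability}, arXiv:2602.07472 (2026).

\bibitem[HKZ24]{HKZ24}
Q.~Han, K.~Khamaru, and C.-H.~Zhang, \emph{UCB algorithms for multi-armed bandits: Precise regret and adaptive inference}, arXiv:2412.06126 (2024).

\bibitem[KZ21]{KZ21}
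A.~Kalvit and A.~Zeevi, \emph{A closer look at the worst-case behavior of multi-armed bandit algorithms}, Advances in Neural Information Processing Systems \textbf{34} (2021).

\bibitem[KZ24]{KZ24}
K.~Khamaru and C.-H.~Zhang, \emph{Inference with the upper confidence bound algorithm}, arXiv:2408.04595 (2024).

\bibitem[Lai87]{Lai87}
T.~L.~Lai, \emph{Adaptive treatment allocation and the multi-armed bandit problem}, Ann. Statist. \textbf{15} (1987), 1091--1114.

\bibitem[LR85]{LR85}
T.~L.~Lai and H.~Robbins, \emph{Asymptotically efficient adaptive allocation rules}, Adv. in Appl. Math. \textbf{6} (1985), 4--22.

\bibitem[LS20]{LS20}
T.~Lattimore and C.~Szepesv\'ari, \emph{Bandit algorithms}, Cambridge University Press, 2020.

\bibitem[Rob52]{Rob52}
H.~Robbins, \emph{Some aspects of the sequential design of experiments}, Bull. Amer. Math. Soc. \textbf{58} (1952), 527--535.

\bibitem[RZ24]{RZ24}
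H.~Ren and C.-H.~Zhang, \emph{On Lai's upper confidence bound in multi-armed bandits}, arXiv:2410.02279 (2024).

\bibitem[WCL26]{WCL26}
L.~Wang, Y.~Chen, and J.~Lu, \emph{Sharp characterization of bias in post-bandit inference}, arXiv:2608.01069 (2026).

\bibitem[Web92]{Web92}
R.~Weber, \emph{On the Gittins index for multiarmed bandits}, Ann. Appl. Probab. \textbf{2} (1992), 1024--1033.

\end{thebibliography}

\end{document}
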